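\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\M}{\operatorname{M}}
\newcommand{\Hf}{\operatorname{H}}

\begin{document}

\title[Hexagons with off-central holes]{A Short Proof of the Tiling Formulas for Hexagons with Off-central Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai (\texttt{arXiv:1905.07119}) enumerated the lozenge tilings of thirty families of hexagons with three collinear chains of triangular holes, the middle chain being slightly off the center. We state the thirty formulas as one and give a short proof. The key is a recurrence that expresses the tiling number of a hexagon with one triangular hole through hexagons whose hole is closer to the center. Four substitutions into it give all the off-central formulas, including the two conjectured by Ciucu, Eisenk\"olbl, Krattenthaler and Zare. The only results quoted are Kuo condensation and the Cohn--Larsen--Propp formula.
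\end{abstract}

\maketitle

\section{Introduction}

MacMahon's formula counts the lozenge tilings of a hexagon on the triangular lattice. Ciucu, Eisenk\"olbl, Krattenthaler and Zare \cite{CEKZ} extended it to \emph{cored hexagons}. These are hexagons of side-lengths $x,y+m,z,x+m,y,z+m$ from which a triangle of side $m$, the \emph{core}, is removed. They found a product formula when the core is as central as the lattice allows. They also conjectured formulas for a core moved by $1$ or $3/2$ units, and Rosengren \cite{Ros} proved these conjectures.

Ciucu \cite{Ciu} replaced the core by a \emph{fern}, a chain of triangles of alternating orientations along a lattice line. Lai added two more ferns at the boundary. He treated eight families with the middle fern in the center \cite{Lai0}, and then thirty families with the middle fern off the center \cite{Lai}. His proof of the thirty formulas is a simultaneous induction, which uses the eight central formulas and $66$ recurrences. The formulas must be checked against each recurrence.

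A shorter route can be assembled from the literature. The shuffling theorem of Lai and Rohatgi \cite{LR}, which has short proofs by Byun \cite{Byun} and Fulmek \cite{Ful}, reduces three ferns to a single core. One can then specialize Rosengren's determinant for a weighted count with the core in any position. The difficulty then lies in Rosengren's theorem. Its proof passes through discrete and continuous Selberg integrals and Askey--Wilson polynomials, and it needs a continuation in the parameters and a separate argument for odd $m$.

We keep the shuffling reduction and replace the second step by an elementary one. Kuo condensation, applied to two pairs of opposite sides of the hexagon, gives a recurrence in the \emph{position} of the core. Each off-central formula then follows from more central ones in a few lines, without induction and without being guessed in advance. Only the central formula needs an induction. For that we use the recurrence of Ciucu and Krattenthaler \cite[Section 4]{CK}. The shuffling reduction and the central case are not new, but we prove both in full.

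Section 2 defines the regions, states the two theorems and specializes them to Lai's families. Section 3 contains the proofs.

\section{Precise statement of the main results}

We write $\M(R)$ for the number of lozenge tilings of a region $R$, and we fix an integer $m\ge0$. The hyperfactorial is defined on nonnegative integers and half-integers by $\Hf(0)=1$, $\Hf(\frac12)=\Gamma(\frac12)$ and $\Hf(r+1)=\Gamma(r+1)\Hf(r)$.

\subsection{Cored hexagons}

Take coordinates with $\xi_1+\xi_2+\xi_3=m$ in which the lattice lines are $\xi_i\in\mathbb Z$, and $\xi_1,\xi_2,\xi_3$ increase to the north, southwest and southeast. The core is the up-pointing triangle $\xi_1,\xi_2,\xi_3\ge0$. Let $u,v\in\mathbb Z_{\ge0}^3$ have the same sum $\sigma$, and assume that
\begin{equation}\label{xyz}
x=\sigma-u_1-v_1,\qquad y=\sigma-u_2-v_2,\qquad z=\sigma-u_3-v_3
\end{equation}
are nonnegative. Note that $\sigma=x+y+z$. The cored hexagon $C(u,v)$ is the hexagon $-u_i\le\xi_i\le m+v_i$ $(i=1,2,3)$ with the core removed. The six parameters are the distances, in rows, from the core to the sides:
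\[
\begin{array}{l|cccccc}
\text{side}&\text{N}&\text{NE}&\text{SE}&\text{S}&\text{SW}&\text{NW}\\ \hline
\text{distance}&v_1&u_2&v_3&u_1&v_2&u_3\\
\text{length}&x&y+m&z&x+m&y&z+m
\end{array}
\]
The \emph{offset} of the core is $d=u-v$. Its entries have sum $0$, and they have the parities of $y+z$, $z+x$, $x+y$, respectively. The region is determined by $(x,y,z)$ and $d$. Permuting the indices $1,2,3$, and $x,y,z$ with them, gives a congruent region. We call $d$ \emph{central} if all $|d_i|\le1$.

For integers $k\ge0$, put $J_r(k)=\Hf(r+\lfloor k/2\rfloor)\Hf(r+\lceil k/2\rceil)$ and
\[
h(k)=\frac{\Hf(m+k)}{J_{m/2}(k)},\qquad f(k)=h(k)J_0(k),\qquad g(k)=h(k)J_m(k).
\]
All the formulas share the symmetric product
\[
\Omega(x,y,z)=\Hf\!\left(\tfrac m2\right)^2\frac{f(x)f(y)f(z)\,g(x+y+z)}{h(x+y)\,h(y+z)\,h(z+x)}.
\]
Finally, let
\[
X=\begin{cases}x,&x\text{ even},\\ x+m,&x\text{ odd},\end{cases}
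\qquad
W=\begin{cases}\sigma+2m,&\sigma\text{ even},\\ \sigma+m,&\sigma\text{ odd}.\end{cases}
\]
Define $Y,Z$ from $y,z$ as $X$ is defined from $x$, and put $\mu=(-1)^xm$ and $\lambda=\mu(Y+Z-\mu)$.

\begin{thm}\label{core}
For every cored hexagon, define the number $P_d=P_d(x,y,z)$ by
\begin{equation}\label{coreeq}
\M(C(u,v))=\frac{P_d(x,y,z)\,\Omega(x,y,z)}{\prod_{i=1}^3\Hf(u_i)\Hf(m+v_i)}.
\end{equation}
Then $P_d=1$ if $d$ is central, and
\begin{align}
P_{\pm(0,2,-2)}&=\tfrac14(XW+YZ),\label{phi}\\
P_{\pm(2,-1,-1)}&=\tfrac12(Y+Z),\label{theta}\\
P_{\pm(2,-3,1)}&=\tfrac18\left[(Y+Z)\big((X+Z)^2+m^2-1\big)+2\mu(XY-ZW)\right],\label{lambda}\\
P_{\pm(0,3,-3)}&=\tfrac1{16}\left[(XW+YZ-\lambda-1)^2-(Y-Z)^2+4\lambda XW\right].\label{psi}
\end{align}
\end{thm}

Up to a permutation of the indices, this covers every offset with all $|d_i|\le3$.

\subsection{Hexagons with three ferns removed}\label{ferns}

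Divide a horizontal lattice segment $\ell$, from left to right, into five intervals of integer lengths $A,p,m,q,B\ge0$. Cover the first, third and fifth intervals by the bases of lattice triangles, without overlap, each triangle pointing up or down. These are the three ferns. Number the unit segments of $\ell$ from left to right. Let $U$ and $D$ be the sets of those covered by up-pointing and by down-pointing triangles.

Choose an integer $z$ with $0\le z\le p+q$. Draw two lattice trapezoids with longer base $\ell$, one of height $|U|+z$ above $\ell$ and one of height $|D|+z$ below it. Let $R$ be their union with the ferns removed.

A removed triangle at an end of $\ell$ cuts a corner off one trapezoid. In the other trapezoid it forces the lozenges of a parallelogram, of the same width, along the adjacent leg. Deleting forced lozenges does not change $\M(R)$, and we do so freely. The ferns therefore need not lie on a diagonal of the remaining hexagon. For example, let the three ferns be single triangles pointing up, up and down. What remains is the cored hexagon
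\begin{equation}\label{assoc}
C_R=C(u,v),\qquad u=(B+z,\ q,\ A+p),\quad v=(A+z,\ p,\ B+q).
\end{equation}
It has $x=p+q-z$, $y=A+B+z$, $d_1=B-A$ and $d_2=q-p$.

For a finite set $T$ of integers, let $\Delta(T)=\prod_{i,j\in T,\ i<j}(j-i)$ and $s(T)=\Delta(T)/\Hf(|T|)$.

\begin{thm}\label{main}
For every region $R$ as above,
\begin{equation}\label{maineq}
\begin{split}
\M(R)=\M(C_R)\,s(U)\,s(D)&\cdot\frac{\Hf(m+p)\Hf(A+p)}{\Hf(m)\Hf(p)\Hf(A+m+p)}\\
&\cdot\frac{\Hf(B+z)\Hf(A+m+z)}{\Hf(|U|+z)\Hf(|D|+z)}\cdot\frac{\Hf(|U|)\Hf(|D|)}{\Hf(A)\Hf(B)}.
\end{split}
\end{equation}
If $|A-B|$, $|p-q|$ and $|A+p-B-q|$ are at most $3$, then $\M(C_R)$ is given explicitly by Theorem \ref{core}.
\end{thm}

\subsection{The thirty families}

A region of \cite[Section 2]{Lai} depends on integers $x,t,z$, where $t$ is called $y$ there. It also depends on the sequences $\mathbf a,\mathbf c,\mathbf b$ of side-lengths in the left, middle and right ferns. Let $a,m,b$ be the sums of these sequences. The family is specified by the position of the leftmost point of the middle fern relative to the center of Lai's auxiliary hexagon. If this point lies $d_1/2$ lattice steps to the northwest and $d_2/2$ steps to the west of the center, the pairs $(d_1,d_2)$ are as follows.
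\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{lc|lc|lc|lc}
E^{(1)},\overline E^{(1)}&(0,2)&F^{(1)}&(-2,1)&G^{(1)}&(-1,2)&K^{(2)}&(-3,1)\\
E^{(2)},\overline E^{(2)}&(2,0)&F^{(2)}&(-2,3)&G^{(2)},\overline G^{(2)}&(1,2)&K^{(3)}&(-3,3)\\
\overline E^{(3)}&(2,-2)&F^{(3)},\overline F^{(3)}&(0,3)&G^{(3)},\overline G^{(3)}&(3,0)&K^{(4)}&(-1,3)\\
E^{(6)}&(-2,2)&F^{(4)},\overline F^{(4)}&(2,1)&G^{(4)},\overline G^{(4)}&(3,-2)&\overline K^{(5)}&(1,1)\\
&&\overline F^{(5)}&(2,-1)&\overline G^{(5)}&(1,-2)&\overline K^{(6)}&(3,-1)\\
&&\overline F^{(6)}&(2,-3)&&&\overline K^{(7)}&(3,-3)\\
&&&&K^{(1)}&(-1,-1)&\overline K^{(8)}&(1,-3)
\end{array}
\]
The side ferns meet the boundary at distances
\[
a_0=t+\max(b-a,0)+\max(-d_1,0),\qquad b_0=t+\max(a-b,0)+\max(d_1,0)
\]
from the west and east vertices. Lai's conditions on $t$ make both nonnegative. Extend the two side ferns outward by triangles of sides $a_0$ and $b_0$, keeping the orientations alternating. Up to the forced parallelograms, Lai's region is then our $R$, with the same $z$ and with
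\[
A=a+a_0,\qquad B=b+b_0,\qquad p=\frac{x+z-d_2}2,\qquad q=\frac{x+z+d_2}2.
\]
Here $p,q\ge0$ says that the ferns do not overlap. Write $o_a$ and $e_a$ for the sums of the odd- and even-indexed terms of $\mathbf a=(a_1,a_2,\dots)$, and likewise for $\mathbf b$ and $\mathbf c$. Then
\[
(|U|,|D|)=\begin{cases}
(a_0+e_a+o_b+o_c,\ b_0+o_a+e_b+e_c)&\text{for the unbarred families},\\
(o_a+o_b+o_c,\ a_0+b_0+e_a+e_b+e_c)&\text{for the barred families}.
\end{cases}
\]
The offset of $C_R$ is $(d_1,d_2,-d_1-d_2)$, and throughout the table its entries are at most $3$ in absolute value. So Theorem \ref{main} gives all thirty enumerations.

The factors $s(U)$ and $s(D)$ are Lai's two semihexagon factors. His functions $\Phi,\Psi,\Psi',\Theta,\Theta',\Lambda,\Lambda'$ are the right side of \eqref{coreeq} for the offsets
\[
(0,2,-2),\ (0,3,-3),\ (0,-3,3),\ (-2,1,1),\ (2,-1,-1),\ (-2,3,-1),\ (2,-3,1),
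\]
in this order. The first two are the conjectures of \cite{CEKZ}. Expanding \eqref{phi}--\eqref{psi} gives his polynomials $P_1,Q_1,Q_2,P_2$, respectively. In each of the following, the upper line is for even $x$ and the lower line for odd $x$:
\begin{align*}
4P_{\pm(0,2,-2)}&=(x+y)(x+z)+\begin{cases}2xm,\\ 2m(\sigma+m),\end{cases}\\
P_{\pm(2,-1,-1)}&=\frac{y+z}2+\begin{cases}m,\\ 0,\end{cases}\\
8P_{\pm(2,-3,1)}&=\begin{cases}(y+m)\big((x+z)^2+4xm-1\big)+(z+m)\big((x+z)^2-1\big),\\
y\big((x+z)^2+4zm-1\big)+z\big((x+z+2m)^2-1\big),\end{cases}\\
16P_{\pm(0,3,-3)}&=\big((x+y)^2-1\big)\big((x+z)^2-1\big)\\
&\qquad+\begin{cases}4xm\big((x+y)(x+z)+xm-1+(\sigma+2m)(y+z+m)\big),\\
4m(\sigma+m)(x^2+yz-1).\end{cases}
\end{align*}

\begin{rmk}
We have compared our formulas with the May 2019 arXiv version of \cite{Lai}. Some statements there contain misprints, and what we prove is their corrected form.
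\begin{enumerate}
\item In $P_2$ for odd $x$, the factor $x^2+xy-1$ should be $x^2+yz-1$. In the denominator of $\Theta$, the factor $\Hf(\frac{y+z}2)$ should be $\Hf(\frac{y+z}2-1)$.
\item The subscripts are in the wrong order in the definition of $\Psi$, and in the leading factors for $G^{(4)}$, $K^{(4)}$, $\overline F^{(3)}$ and $\overline G^{(4)}$.
\item For $\overline E^{(3)}$, $\overline F^{(5)}$, $\overline F^{(6)}$, $\overline G^{(5)}$ and the four $\overline K^{(i)}$, the printed hyperfactorial quotients are those of \eqref{maineq} for the mirror image of $R$, in which $(A,p)$ and $(B,q)$ are interchanged. The leading factor must then be taken with offset $-d$. For example, the $\overline E^{(3)}$ region with $x=4$, $t=z=a=b=0$ and $\mathbf c=(1,0)$ has one tiling, while the printed expression equals $1/3$.
\item A few floors, ceilings, shifts by $1$ and parity hypotheses are mistyped. The correct ones are those given by the substitution above.
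\end{enumerate}
\end{rmk}

\section{Proofs of the main results}

\subsection{Organization of the proof}

Section \ref{prelim} states the two results that we quote. Section \ref{reduce} proves \eqref{maineq}, after which the ferns play no role. Section \ref{recur} derives two recurrences for cored hexagons, one in the size of the hexagon and one in the offset. Section \ref{extreme} treats the case $xyz=0$, and Section \ref{combined} proves Theorem \ref{core}.

\subsection{Kuo condensation and dented semihexagons}\label{prelim}

The tilings of a region are the perfect matchings of its dual graph. The vertices of this graph are the unit triangles, and its two vertex classes are the two orientations.

\begin{thm}[Kuo {\cite[Theorems 2.1 and 2.3]{Kuo}}]
Let $G$ be a plane bipartite graph with vertex classes of equal size, and let $\alpha,\beta,\gamma,\delta$ appear in this cyclic order on a face. Write $M$ for the number of perfect matchings of $G$, with subscripts indicating deleted vertices. If $\alpha,\gamma$ lie in one class and $\beta,\delta$ in the other, then
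\begin{equation}\label{kuo1}
M\,M_{\alpha\beta\gamma\delta}=M_{\alpha\beta}M_{\gamma\delta}+M_{\alpha\delta}M_{\beta\gamma}.
\end{equation}
If $\alpha,\beta$ lie in one class and $\gamma,\delta$ in the other, then
\begin{equation}\label{kuo2}
M_{\alpha\delta}M_{\beta\gamma}=M\,M_{\alpha\beta\gamma\delta}+M_{\alpha\gamma}M_{\beta\delta}.
\end{equation}
\end{thm}

\begin{thm}[Cohn--Larsen--Propp {\cite[Proposition 2.1]{CLP}}]\label{clp}
From a lattice trapezoid of height $n$, remove $n$ unit triangles with an edge on the longer base. If $T$ is the set of their positions, the resulting region has $s(T)$ tilings.
\end{thm}

\subsection{Reduction to cored hexagons}\label{reduce}

We prove \eqref{maineq} by the argument of \cite{Byun,Ful}. The part of $R$ above $\ell$ has $z$ more up-pointing than down-pointing unit triangles. So in every tiling exactly $z$ lozenges cross $\ell$, at a set $S$ of positions in the two gaps between the ferns. Removing a triangle of side $k$ based on $\ell$ is equivalent to removing its $k$ unit triangles based on $\ell$, since these force lozenges that fill the rest of it. Theorem \ref{clp} therefore gives
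\begin{equation}\label{cut}
\M(R)=\sum_S s(U\cup S)\,s(D\cup S)
=\frac{\Delta(U)\Delta(D)}{\Hf(|U|+z)\Hf(|D|+z)}\sum_S\Delta(S)^2\prod_{\substack{i\in S\\ j\in U\cup D}}|i-j|.
\end{equation}
The last sum depends only on $A,p,m,q,B,z$, so it is the same for $R$ and for $C_R$. The sets $U_0,D_0$ belonging to $C_R$ have sizes $A+m$ and $B$. They satisfy $\Delta(D_0)=\Hf(B)$ and
\begin{equation}\label{delta}
\Delta(U_0)=\Hf(A)\Hf(m)\prod_{j=0}^{m-1}\frac{(A+p+j)!}{(p+j)!}
=\frac{\Hf(A)\Hf(m)\Hf(p)\Hf(A+m+p)}{\Hf(A+p)\Hf(m+p)}.
\end{equation}
Comparing \eqref{cut} for the two regions gives \eqref{maineq}. \qed

\subsection{Recurrences for cored hexagons}\label{recur}

Consider a cored hexagon with $x,y,z\ge1$, and name each side by its distance parameter. If that parameter is positive, the row of unit triangles along the side misses the core. For a side of length $k$, this row has $k$ triangles with an edge on the side, and all their neighbors are among the other $k+1$ triangles of the row. \emph{Mark} the first of these $k+1$ triangles in clockwise order. The marks point up for the sides $v_i$ and down for the sides $u_i$. They lie on the outer face of the dual graph, in the cyclic order of the sides.

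Deleting a mark forces lozenges that fill the rest of its row. The side thus moves inward, and its parameter drops by $1$. Several marks can be deleted in the same way, by treating consecutive sides in counterclockwise order, provided that no unmoved side of length $1$ lies between two moved sides. This proviso holds in both applications below. The new values of $x,y,z$ are read off from \eqref{xyz}.

In each of the three products in \eqref{kuo1} or \eqref{kuo2}, each mark is deleted from exactly one factor. Consequently:
\begin{enumerate}
\item[($*$)] each of the six parameters $u_i,v_i$ takes the same unordered pair of values in all three products.
\end{enumerate}
So Kuo's identities remain true when the tiling numbers are replaced by
\[
\tau_d(x,y,z):=\M(C(u,v))\prod_{i=1}^3\Hf(u_i)\Hf(m+v_i)=P_d(x,y,z)\,\Omega(x,y,z).
\]
Put $e=(0,-1,1)$.

\begin{lem}\label{reclem}
Consider a cored hexagon with $x,y,z\ge1$. If $d$ is central, then
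\begin{equation}\label{size}
\begin{split}
\tau_d(x,y,z)\,\tau_{d+e}(x,y-1,z-1)={}&\tau_{d+(1,-1,0)}(x,y,z-1)\,\tau_{d+(-1,0,1)}(x,y-1,z)\\
&+\tau_d(x+1,y-1,z-1)\,\tau_{d+e}(x-1,y,z).
\end{split}
\end{equation}
If $d_2<0<d_3$, then
\begin{equation}\label{move}
\begin{split}
\tau_d(x,y,z)\,\tau_{d-2e}(x,y,z)={}&\tau_{d-e}(x+1,y,z)\,\tau_{d-e}(x-1,y,z)\\
&+\tau_{d-e}(x,y-1,z+1)\,\tau_{d-e}(x,y+1,z-1).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
In the first case $u_i+v_i\ge2$ and $|u_i-v_i|\le1$, so all six parameters are positive. Apply \eqref{kuo1}, with $\alpha,\beta,\gamma,\delta$ the marks of the consecutive sides $v_1,u_2,v_3,u_1$.

In the second case $v_2,u_3\ge1$. Increase $u_2$ and $v_3$ by $1$. This gives the cored hexagon with parameters $(x+1,y,z)$ and offset $d-e$, whose north and south sides have length at least $2$. Apply \eqref{kuo2} to it, with $\alpha,\beta,\gamma,\delta$ the marks of the sides $v_3,v_2,u_3,u_2$.

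In both cases the six factors are listed in the same order as in Kuo's identity.
\end{proof}

\subsection{The extremal case}\label{extreme}

\begin{lem}\label{zero}
For a cored hexagon with $z=0$ and any offset,
\begin{equation}\label{zeroeq}
\tau_d(x,y,0)=\Hf(m)\,\Hf(u_1)\Hf(v_1)\,\Hf(u_2)\Hf(v_2)\,\Hf(m+u_3)\Hf(m+v_3).
\end{equation}
Moreover, \eqref{move} holds for every cored hexagon with $d_2<0<d_3$, if a product containing a negative argument is read as $0$.
\end{lem}

\begin{proof}
If $z=0$, then $u_3=v_1+v_2$ and $v_3=u_1+u_2$. So the region is \eqref{assoc} with $(A,p,q,B)=(v_1,v_2,u_2,u_1)$. Only $S=\emptyset$ occurs in \eqref{cut}, so the tiling number is $\Delta(U_0)/\Hf(A+m)$. By \eqref{delta} this equals
\[
\frac{\Hf(m)\Hf(v_1)\Hf(v_2)\Hf(m+u_3)}{\Hf(u_3)\Hf(m+v_1)\Hf(m+v_2)},
\]
which gives \eqref{zeroeq}.

Now let $d_2<0<d_3$ and $xyz=0$. We have $x+z\ge v_2\ge1$ and $x+y\ge u_3\ge1$. So either $x=0<yz$ or $yz=0<x$, and exactly one product survives on the right of \eqref{move}. One of $x,y,z$ vanishes in all four remaining regions. By \eqref{zeroeq} and symmetry, $\tau$ is given on these regions by one product of functions of a single parameter each. The two sides therefore agree by ($*$).
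\end{proof}

\subsection{Combined proof for all offsets}\label{combined}

For a function $\varphi$ and an integer $k\ge1$, write $\varphi^*(k)=\varphi(k+1)\varphi(k-1)/\varphi(k)^2$. Since $\Hf(r+1)\Hf(r-1)=r\Hf(r)^2$, we have $J_r^*(k)=r+k/2$ for even $k$ and $J_r^*(k)=1$ for odd $k$. Hence
\begin{equation}\label{star}
\big(f^*(k),\,g^*(k),\,h^*(k)\big)=
\begin{cases}(k,\ k+2m,\ 2),&k\text{ even},\\ (k+m,\ k+m,\ k+m),&k\text{ odd}.\end{cases}
\end{equation}
In particular $f^*(x)=X$ and $g^*(\sigma)=W$.

\begin{proof}[Proof of Theorem \ref{core}]
\emph{Central offsets.} We show that $\tau_d=\Omega$ by induction on $\sigma$. If $xyz=0$, we may assume $z=0$. By \eqref{zeroeq} and the definition of $\Omega$, both sides then equal $\Hf(m)J_0(x)J_0(y)J_m(x+y)$.

Let $x,y,z\ge1$. After permuting the indices, $d$ is $0$ or $-e$, so $y+z$ is even. The other five regions in \eqref{size} then have central offsets and smaller $\sigma$. As $\Omega>0$, it suffices to check that $\Omega$ satisfies \eqref{size}. After division by $\Omega(x,y,z-1)\Omega(x,y-1,z)$, this reads
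\[
\frac{g^*(\sigma-1)}{h^*(y+z-1)}=1+\frac{f^*(x)}{h^*(y+z-1)},
\]
that is, $g^*(\sigma-1)=(y+z-1+m)+X$. By \eqref{star}, both sides are $\sigma-1+m$ for even $x$ and $\sigma-1+2m$ for odd $x$.

\medskip
\emph{Off-central offsets.} Dividing \eqref{move} by $\Omega(x,y,z)^2$ gives
\begin{equation}\label{key}
\begin{split}
h^*(x+y)\,h^*(x+z)\,P_d\,P_{d-2e}={}&XW\,P_{d-e}(x+1,y,z)\,P_{d-e}(x-1,y,z)\\
&+YZ\,P_{d-e}(x,y+1,z-1)\,P_{d-e}(x,y-1,z+1)
\end{split}
\end{equation}
whenever $d_2<0<d_3$. A product with a negative argument has coefficient $XW=0$ or $YZ=0$, so it needs no special treatment. Interchanging the indices $2$ and $3$ shows that \eqref{key} also holds for $d_3<0<d_2$, with $-e$ in place of $e$. Each computation below therefore applies to $-d$ as well as to $d$.

In all four cases $d-2e$ is central, so $P_{d-2e}=1$. Put $N=XW+YZ$. In Cases 2--4 the parities of $x,y,z$ are not all equal, which gives
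\[
W=X+Y+Z,\qquad N=(X+Y)(X+Z)>0.
\]
Also, $h^*(x+y)$ is $2$ if $x+y$ is even and $X+Y$ if it is odd, and similarly for $h^*(x+z)$.

\medskip
\emph{Case 1: $d=(0,-2,2)$.} Here $d-e$ is central, and $x+y$ and $x+z$ are even. So \eqref{key} reads $4P_d=N$, which is \eqref{phi}.

\medskip
\emph{Case 2: $d=(1,-2,1)$.} Again $d-e$ is central. Now $x+y$ is odd and $x+z$ is even, so $2(X+Y)P_d=N$. Thus $P_d=(X+Z)/2$. Interchanging the indices $1$ and $2$ gives \eqref{theta}.

\medskip
\emph{Case 3: $d=(1,-3,2)$.} Here $d-e$ is the offset of Case 2, $x+y$ is even and $x+z$ is odd. Replacing $x$ by $x\pm1$ turns $X$ into $X+\mu\pm1$. Replacing $z$ by $z\pm1$ turns $Z$ into $Z-\mu\pm1$. Hence
\begin{align*}
8(X+Z)P_d&=XW\big((X+Z+\mu)^2-1\big)+YZ\big((X+Z-\mu)^2-1\big)\\
&=N\big((X+Z)^2+m^2-1\big)+2\mu(X+Z)(XW-YZ).
\end{align*}
Divide by $X+Z$ and interchange the indices $1$ and $3$, which replaces $\mu$ by $-\mu$. This gives \eqref{lambda}.

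\medskip
\emph{Case 4: $d=(0,-3,3)$.} Here $d-e$ is the offset of Case 1, and $x+y$ and $x+z$ are odd. By Case 1,
\begin{align*}
4P_{d-e}(x\pm1,y,z)&=(X+\mu\pm1)(W-\mu\pm1)+YZ=N+\lambda+1\pm(X+W),\\
4P_{d-e}(x,y\pm1,z\mp1)&=XW+(Y-\mu\pm1)(Z-\mu\mp1)=N-\lambda-1\mp(Y-Z).
\end{align*}
So \eqref{key} reads
\[
16N P_d=XW\big[(N+\lambda+1)^2-(X+W)^2\big]+YZ\big[(N-\lambda-1)^2-(Y-Z)^2\big].
\]
Since $(X+W)^2-(Y-Z)^2=4N$, the first bracket equals the second plus $4\lambda N$. Dividing by $N$ gives \eqref{psi}.

This proves Theorem \ref{core}, and with it the last assertion of Theorem \ref{main}.
\end{proof}

\begin{rmk}
The recurrence \eqref{move} determines the tiling number for every position of the core. If $d$ is not central, permute the indices so that $d_2$ is its least entry and $d_3$ its greatest. Then $d_2<0<d_3$ and $d_3-d_2\ge3$, so $d-e$ and $d-2e$ have smaller Euclidean norm than $d$. Induction on the norm shows that every $\tau_d$ is positive, so \eqref{move} can always be solved for $\tau_d$.
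\end{rmk}

\end{document}
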